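\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\od}{{\mathrm{odd}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\an}{{\mathrm{an}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The sign of the absolute torsion]{The sign of the absolute torsion on topological manifolds and Witt spaces}
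\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

M.~Farber \cite{F} proved that along an analytic path of generically acyclic flat unitary bundles over a smooth odd-dimensional manifold, the absolute torsion changes sign exactly when the eta-invariant jumps by $2$ modulo $4$. This leaves open the sign at any one bundle. It also needs a smooth structure, although the torsion does not.

This paper determines the sign itself and removes the smoothness assumption. For every flat unitary bundle over a closed oriented odd-dimensional {\it topological manifold or Witt space} we prove
\[(\text{phase of the torsion})\cdot\exp(i\pi\rho/2)=\exp(2\pi i\cs),\]
where $\rho$ is the relative eta-invariant and $\cs$ is an explicit Chern--Simons number. No acyclicity and no condition on the Stiefel--Whitney classes is needed. A version of the formula holds for flat bundles with an indefinite Hermitian metric.

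\section{\bf Absolute torsion and earlier results}

Let $X$ be a closed connected oriented PL manifold of odd dimension $m=2r-1$, and let $F$ be a flat complex bundle over $X$. An Euler structure $\xi$ has a characteristic class $c(\xi)\in H_1(X)$ and a torsion $\tau(X,\xi;F)\in\det H_*(X;F)$, see \cite{T,FT}. If $w_{m-1}(X)=0$, there are Euler structures with $c(\xi)=0$. They all have the same torsion when $\det F$ is trivial on the elements of order two in $H_1(X)$, that is, when $\det F$ is the square of a flat line bundle. The common value is the {\it absolute torsion} $\T(F)$ of Farber and Turaev \cite{FT1}.

For smooth $X$ and unitary $F$ of rank $n$, let $\eta(F)$ be the eta-invariant of the odd signature operator on forms of even degree. The difference $\rho(X,F)=\eta(F)-n\,\eta(\C)$ is independent of the metric \cite{APS}. The main theorem of \cite{F} says that $\sign\T(F_t)\exp(i\pi\eta(F_t)/2)$ is constant along the paths described above, after a correction by the $L$-class if $m\equiv1\bmod4$.

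Braverman and Kappeler \cite{BK1,BK2} extended this by comparing $\tau(X,\xi;F)$ with their refined analytic torsion. Their comparison contains an unknown constant for each component of the space of flat connections. Huang \cite{Hu} found the constant up to sign on the components containing an acyclic unitary connection. All these results concern smooth manifolds, and they leave the sign of $\T(F)$ undetermined. For topological manifolds, Hilsum \cite{Hi} extended the index theorem for flat bundles, and Wall \cite[\S14E]{W} has a congruence between $\rho$ and the torsion of fake lens spaces.

Our proof uses several earlier ideas. Proposition \ref{boundary} is a version with boundary of the relation between torsion and signature modulo $4$ due to Hambleton, Korzeniewski and Ranicki \cite{HKR}. We prove it with the operators $d+d^*+S$ of Mishchenko and of Higson and Roe \cite{HR}. Abdurrahman and Venkatesh \cite{AV} identified a square class of torsion through its bordism invariance. Jones and Westbury \cite{JW} related eta-invariants to the algebraic $K$-theory of $\C$.

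\section{\bf Poincar\'e cycles and their torsion}

We treat manifolds and singular spaces together, using Ranicki's local Poincar\'e complexes \cite{R}.

\subsection{Poincar\'e cycles}
Let $K$ be a simplicial complex. A {\it complex over $K$} is a finite-dimensional $\Z$-graded real chain complex $C=\bigoplus_{\sigma\in K}C(\sigma)$ with $\partial C(\sigma)\subset\bigoplus_{\tau\ge\sigma}C(\tau)$. Maps are required to be triangular in the same sense. A chain map is a {\it local equivalence} if its diagonal blocks are homology isomorphisms. Write $\Delta_*$ and $\Delta^*$ for the simplicial chains and cochains of a closed simplex, and put
\[TC=\bigoplus_\tau C(\tau)^*\otimes\Delta^*(\tau),\qquad
C\otimes_KC=\bigoplus_{\sigma,\tau}C(\sigma)\otimes\Delta_*(\sigma\cap\tau)\otimes C(\tau).\]
Placing the cochain dual to a face $\sigma$ at $\sigma$ makes $TC$ a complex over $K$, and $C\otimes_KC$ is the complex of maps $TC\to C$.

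A {\it Poincar\'e cycle} $X$ of dimension $m$ is a complex $C_X$ with a graded symmetric $m$-cycle $\varphi_X\in C_X\otimes_KC_X$ which is a local equivalence $TC_X\to C_X$. A {\it Poincar\'e pair} $W$ with boundary $X$ is a complex $C_W\supset C_X$ with a graded symmetric chain $\varphi_W$, such that $\partial\varphi_W=\varphi_X$ and $T(C_W/C_X)\to C_W$ is a local equivalence. One can form sums, opposites $-X$, cylinders $X\times[0,1]$, and unions $W\cup-V$ along a common boundary.

We use three known facts.

\smallskip
{\bf (A)} \cite[\S\S3, 13, 14]{R} The cobordism groups of Poincar\'e cycles form the homology theory $h_*=H_*(\,\cdot\,;\mathbb L(\R))$. Its coefficients are $\Z$ in degrees divisible by $4$ and zero otherwise. Shifting the grading by $2$ identifies cycles of dimensions $m$ and $m+4$. For $K\subset B$, the group $h_*(B,K)$ is represented by pairs $W$ over $B$ with boundary over $K$. Such a $W$ represents zero if and only if there is a pair $V$ over $K$ such that $\partial V=\partial W$ and $W\cup-V$ is a boundary over $B$.

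\smallskip
{\bf (B)} A closed oriented smooth or topological manifold with a map to $K$ gives a Poincar\'e cycle \cite[\S16]{R}, \cite{LM}. One makes the map transverse to the dual cells, and takes for $C(\sigma)$ a finite model of the relative chains on the preimage of the cell dual to $\sigma$. Intersection chains do the same for PL Witt spaces \cite{Si}; see \cite{CSW} and, with field coefficients, the construction of \cite{BLM}. Bordisms give Poincar\'e pairs, extending given choices on the boundary, and this defines natural transformations from bordism to $h_*$. Twisted cohomology and its duality pairing are preserved.

\smallskip
{\bf (C)} Localized at $2$, the spectrum $\mathbb L(\R)$ splits into Eilenberg--MacLane spectra \cite{TW}. We fix a splitting inducing the signature on coefficients. It gives a natural transformation
\[\ell:h_m(\,\cdot\,)\to\bigoplus_{j\in\Z}H_{m+4j}(\,\cdot\,;\Z_{(2)}),\]
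where $\Z_{(2)}$ is the ring of fractions with odd denominator. Rationally, $\ell$ is an isomorphism, and it sends a manifold $X$ to the image of $L(X)\cap[X]$. Such refinements of the Hirzebruch class go back to \cite{MS}.

\smallskip
When we speak of a manifold or Witt space $X$ without naming $K$, we use a homotopy equivalence from $X$ to a finite complex $K$.

\subsection{Twisted signatures}
Let $F$ be a flat bundle over $K$ with a flat nondegenerate Hermitian form, possibly indefinite. Let $F^\tr$ be the trivial flat bundle with the same fiber, and let $F_\sigma$ be the space of flat sections over $\sigma$. The twisted cochain complex of $X$ is $C^*(X;F)=\bigoplus C_X(\sigma)^*\otimes F_\sigma$.

Evaluation on $\varphi$, using the augmentation of $\Delta_*(\sigma\cap\tau)$ and the form on $F$, defines a pairing $\int x\cup\bar y$. It obeys the same symmetry rule and Stokes formula as the pairing of differential forms. If $\dim W=2r$, $X=\partial W$ and $\deg x=j$, put
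\[Q(x,y)=i^r(-1)^{j(j-1)/2}\int_Wx\cup\bar y,\qquad
P(x,y)=i^r(-1)^{j(j+1)/2}\int_Xx\cup\bar y.\]
The second formula also defines $P$ when $X$ does not bound. Both forms are Hermitian, and
\begin{equation}\label{stokes}
Q(dx,y)+Q(x,dy)=P(x|_X,y|_X).
\end{equation}
Let $\sign(W,F)$ be the signature of $Q$ on $H^*(W,X;F)$. The {\it defect}
\[\df(W)=\sign(W,F)-\sign(W,F^\tr)\]
is additive under unions, by Novikov additivity, and vanishes on boundaries.

\subsection{Euler structures}
We use integral chains of the barycentric subdivision, whose vertices are the barycenters $\hat\sigma$. Put
\[D\hat\tau=\sum_{\sigma\le\tau}(-1)^{\dim\sigma}\hat\sigma,\qquad
\gamma\hat\tau=\sum_{\sigma<\tau}(-1)^{\dim\sigma}[\hat\tau,\hat\sigma].\]
Then $D^2=1$ and $\partial\gamma=D-1$. Hence $\gamma(D+1)\hat\tau$ is a cycle in $\tau$, and we choose a $2$-chain $\gamma_2\hat\tau$ in $\tau$ bounding it. Thus $\partial\gamma_2=\gamma(D+1)$.

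Let $e(X)=\sum\chi(C_X(\sigma))\hat\sigma$. Define $e(W)$ and $e(W,X)$ likewise from $C_W$ and $C_W/C_X$. Local duality gives
\begin{equation}\label{euler}
e(W)=(-1)^{\dim W}De(W,\partial W).
\end{equation}
For a cycle $X$ of odd dimension this reads $De(X)=-e(X)$, so $e(X)$ has augmentation zero. Assume that $K$ is connected. An {\it Euler structure} is a $1$-chain $\xi$ with $\partial\xi=e(X)$, taken modulo boundaries. Its characteristic cycle is
\[c(\xi)=2\xi+\gamma e(X).\]
If $X=\partial W$, then $e(X)=(D-1)e(W,X)$. So $W$ determines the chain
\begin{equation}\label{xiW}
\xi_W=\gamma e(W,X),\quad\text{with}\quad\partial\xi_W=e(X),\quad c(\xi_W)=\partial\gamma_2e(W,X).
\end{equation}

\subsection{The phase of the torsion}\label{phase}
Write $\ph z=z/|z|$. Let $\cC=C^*(X;F)$, with $\dim X$ odd. Choose a positive inner product on $\cC$ in which distinct degrees are orthogonal. On $\cH=\ker(d+d^*)$ define $S_\cH$ by $(S_\cH x,y)=P(x,y)$, and extend it by zero. Then
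\[A=d+d^*+iS_\cH:\ \cC^\od\to\cC^\ev\]
is an isomorphism.

A change of inner product multiplies $\det A$ by a positive number. To see this, take bases $(db_{j-1},h_j,b_j)$ of the spaces $\cC^j$, with $h_j$ representing a basis of cohomology. Making $h_j$ harmonic and $b_j$ coexact does not change the volume elements. In the resulting bases $A$ is a fixed matrix multiplied by blocks of positive determinant, namely $d^*d$ and inverse Gram matrices.

Choose an isometry of each $F_\sigma$ with the standard fiber. These {\it frames} identify $C^*(X;F)$ with $C^*(X;F^\tr)$ as graded spaces. For an edge, let $\delta$ be the determinant of the parallel transport along it, written in the frames. Extend $\delta$ multiplicatively to $1$-chains. The {\it normalized phase of the torsion} is
\[\Phi(X,\xi;F)=\ph\det(A_{F^\tr}^{-1}A_F)\cdot\delta(\xi)^{-1}.\]
Changing the frame at $\sigma$ by $g$ multiplies both the determinant and $\delta(\xi)$ by $(\det g)^{-\chi(C_X(\sigma))}$, so $\Phi$ is well defined. It is multiplicative under sums of cycles and of bundles.

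Suppose that $\det F=\mu^2$ for a flat unitary line bundle $\mu$, and write $\mu(\cdot)$ for its holonomy. Then
\[\sgn\T(X;F,\mu)=\Phi(X,\xi;F)\,\mu(c(\xi))\]
is independent of $\xi$, and by (\ref{square}) below it is a fourth root of unity. We call it the {\it normalized sign of the absolute torsion}.

To compare with \S1, let $X=K$ be a PL manifold, with $C_X(\sigma)$ spanned by the dual cell. Then $\gamma e(X)$ is the Whitney chain of \cite[\S5.2]{FT}, and $\xi$, $c(\xi)$ have their usual meaning. For an acyclic unitary $F$ of rank $n$, the bases above give
\[\Phi(X,\xi;F)=\varepsilon^n\ph\tau(X,\xi;F)^{-1}.\]
Here $\varepsilon$ is a fourth root of unity, read off from the untwisted cellular complex and independent of $F$ and $\xi$. So in the setting of \cite{F} the normalized sign is $\varepsilon^n\sign\T(F)$. For a topological manifold, the sum formula for Whitehead torsion shows that we are using its preferred simple homotopy type \cite[Essay III]{KS}. For a Witt space we take the above as the definition of the phase of the intersection torsion.

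\section{\bf Main Theorem for unitary bundles}

In this section $K$ is finite and connected, $F$ is a flat unitary bundle of rank $n$ over $K$, and $m$ is odd.

\subsection{The relative eta-invariant}
\begin{proposition}\label{rho}
There is a unique additive real function $X\mapsto\rho(X,F)$ on $m$-dimensional Poincar\'e cycles over $K$ such that
\begin{enumerate}
\item[(a)] $\rho(\partial V,F)=-\df(V)$ for every Poincar\'e pair $V$ over $K$;
\item[(b)] $\rho(X,F)=\eta(F)-n\,\eta(\C)$ if $X$ comes from a smooth manifold of dimension congruent to $m$ modulo $4$.
\end{enumerate}
\end{proposition}

A positive multiple of any topological manifold or Witt space is bordant over $K$ to a smooth manifold. Hence (a) and (b) express $\rho$ through smooth eta-invariants and signatures of bordisms. In particular, $\rho$ does not depend on the choices in (B). It agrees with any analytic definition for which the signature formula (a) of \cite{APS} holds.

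\subsection{The Chern--Simons number}
Choose a simplicial complex $B\supset K$ whose integral homology is free and concentrated in even degrees, and an extension of $F$ to a unitary bundle $E$ over $B$. For example, attach cells to $K$ to obtain $BU(n)$. Extend the flat connection to a connection on $E$. Its Chern--Weil forms vanish on $K$, and so define classes
\[\ch_k\in H^{2k}(B,K;\R),\qquad c_1=\ch_1,\qquad\kappa=\sum_{k\ge1}\kappa_k,\quad\kappa_k=2^{k-2}\ch_k.\]
For every relative $2$-cycle $z$ we have
\begin{equation}\label{hol}
\exp(2\pi i\langle c_1,z\rangle)=\delta(\partial z).
\end{equation}

The Atiyah--Hirzebruch spectral sequence gives $h_m(B)=0$. So every cycle $X$ over $K$ bounds a pair $W$ over $B$. Given $\xi$, choose a $2$-chain $\Sigma$ in $B$ with $\partial\Sigma=\xi-\xi_W$, and put
\begin{equation}\label{Z}
Z=\gamma_2e(W,X)+2\Sigma.
\end{equation}
By (\ref{xiW}), $\partial Z=c(\xi)$. Thus $Z$ gives a class in $H_2(B,K)$, well defined modulo twice the image of $H_2(B)$. Define
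\[\cs(X,\xi;F)=\langle\kappa,\ell(W)\rangle-\tfrac12\langle c_1,Z\rangle\ \in\R/\Z.\]

\begin{theorem}\label{main}
Let $X$ be a closed oriented topological manifold or Witt space of odd dimension, or more generally any odd-dimensional Poincar\'e cycle. For every flat unitary bundle $F$ and every Euler structure $\xi$,
\[\Phi(X,\xi;F)\,\exp\big(i\pi\rho(X,F)/2\big)=\exp\big(2\pi i\cs(X,\xi;F)\big).\]
In particular, $\cs(X,\xi;F)$ is independent of $B$, $E$ and $W$.
\end{theorem}

For the absolute torsion the answer can be written on $X$ alone.

\begin{theorem}\label{classes}
Let $X$ and $F$ be as in Theorem \ref{main}, and let $\det F=\mu^2$. Write $\sgn\T(X;F,\mu)=i^s$ with $s\in\Z/4$.
\begin{enumerate}
\item[(i)] For the structure group $\{(g,z)\in U(n)\times U(1):\det g=z^2\}$, the class $2^{k-2}\ch_k$ has coefficients in $\Z_{(2)}$. Let $\hat\kappa_k\in H^{2k-1}(K;\R/\Z_{(2)})$ be the corresponding Cheeger--Simons class of $(F,\mu)$. Then
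\[\frac{s+\rho(X,F)}4=\sum_{k\ge1}\langle\hat\kappa_k,\ell(X)\rangle\quad\text{in }\R/\Z_{(2)}.\]
This equation determines $s$.
\item[(ii)] If $X$ is a topological manifold, $F$ is an $SU(n)$-bundle and $\mu$ is trivial, then in $\R/\Z$
\[\frac{s+\rho(X,F)}4=\begin{cases}-\langle\hat c_2(F),[X]\rangle&\text{if }m=3,\\ \phantom{-}\langle\hat c_3(F),[X]\rangle&\text{if }m=5.\end{cases}\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{paths}
Let $X$ and $\xi$ be as in Theorem \ref{main}, and let $F_t$ be a continuous path of flat unitary bundles. Let $a_t\in H^1(K;\R)$ be the continuous path with $a_0=0$ such that $\det F_t\otimes(\det F_0)^{-1}$ has holonomy $\exp(2\pi ia_t)$. Then
\[\Phi(X,\xi;F_t)\,\exp\big(i\pi\rho(X,F_t)/2\big)\,\exp\big(-i\pi\langle a_t,\ell(X)-c(\xi)\rangle\big)\]
does not depend on $t$.
\end{corollary}

Taking $X$ smooth and $c(\xi)=0$ gives the deformation formulas of \cite{F}. The sign in the last exponent depends on conventions and is the opposite one in \cite{F}. Ours is fixed by the following example. On the circle let $F$ and $\mu$ have connections $d+ia\,d\theta$ and $d+\frac i2a\,d\theta$, with $0<a<1$. Then $F$ has holonomy $e^{-2\pi ia}$, the normalized sign is $-i$, and $\rho=1-2a$. Over a disc $W$ we have $\langle\kappa,\ell(W)\rangle=-a/2$, and indeed $-i\,e^{i\pi(1-2a)/2}=e^{-i\pi a}$.

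\section{\bf Main Theorem for indefinite bundles}

For an indefinite form the eta-invariant depends on auxiliary choices, so we state the result in terms of an index. This case is also needed to prove the unitary one.

\subsection{The analytic index}\label{analytic}
Let $M$ be a compact oriented smooth manifold of dimension $2r$. Let $E$ be a bundle with a Hermitian form of signature $(p,q)$ and a compatible connection $\nabla$, flat near $\partial M$. Choose a metric on $M$ and an orthogonal splitting $E=E^+\oplus E^-$ into definite parts, both of product type near $\partial M$. Reversing the form on $E^-$ gives a positive metric. The operator $d_\nabla+d_\nabla^*$ anticommutes with the involution equal to $\pm i^{j(j-1)+r}*$ on $j$-forms with values in $E^\pm$. Let $\ind$ be its Atiyah--Patodi--Singer index, and put
\[I^\an(M)=\ind+\tfrac12\dim H^*(\partial M;E)-(p-q)\sign M\ \in\Z.\]

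The boundary operator has kernel $H^*(\partial M;E)$. By \cite[I, Theorem 3.10]{APS}, the first two terms therefore add up to a local integral minus half the eta-invariant of that operator. The kernel has constant dimension, so this expression varies continuously with the choices, and hence is independent of them. It is additive under gluing along flat boundaries. We also use the following standard evaluations.
\begin{enumerate}
\item[(I1)] If $M$ is closed, $I^\an(M)=\sum_{k\ge1}2^k\langle\ch_k(E^+-E^-)L(M),[M]\rangle$.
\item[(I2)] If $E$ is flat, $I^\an(M)=\df(M)$.
\item[(I3)] If $E$ is unitary, $I^\an(M)=4\langle\kappa,\ell(M)\rangle-\rho(\partial M,E)$.
\end{enumerate}
See \cite[I, \S4 and II, \S2]{APS}. The proof of (I2) uses only Hodge theory and Poincar\'e duality, and applies to indefinite forms; cf.\ \cite{A}.

\subsection{The statement}
Let $G=\bigcup_NU(N,N)$, and let $G^\delta$ be this group with the discrete topology. Call a simplicial pair $(B,K)$, with a $G$-bundle $E$ whose restriction $F$ to $K$ is flat, {\it universal} if the classifying maps $B\to BG$ and $K\to BG^\delta$ are homotopy equivalences. Over a finite subcomplex the bundle reduces to some $U(N,N)$. Adding a trivial bundle changes none of $\Phi$, $\df$, $I^\an$, so all three are defined. By attaching cells, any pair carrying a Hermitian bundle which is flat over the subcomplex embeds in a universal pair.

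Let $c_1\in H^2(B,K;\R)$ be the relative Chern class of $\det E$; it satisfies (\ref{hol}). Since $H_1(B)=0$, the chain (\ref{Z}) is defined.

\begin{theorem}\label{index}
Let $(B,K)$ be universal. Consider Poincar\'e pairs $W$ of dimension $2r$ over $B$ with boundary over $K$.
\begin{enumerate}
\item[(i)] There is a unique additive integer function $I(W)$ with the following property: $I(W)=\df(V)$ whenever $V$ is a pair over $K$, $\partial V=\partial W$, and $W\cup-V$ is a boundary over $B$. For smooth manifolds, $I=I^\an$.
\item[(ii)] For every Euler structure $\xi$ on $X=\partial W$,
\[\Phi(X,\xi;F)=i^{\,I(W)}\exp(-i\pi\langle c_1,Z\rangle).\]
\end{enumerate}
\end{theorem}

For structure group $SU(p,q)$, part (ii) says that the normalized sign of the torsion of the boundary is $i^{I(W)}$. The modulus $4$ is the best possible: adding to $W$ a sphere $S^4$ with an $SU(2)$-bundle of Chern number $-1$ raises $I$ by $4$ and does not change the boundary.

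\section{\bf Proofs of Theorems \ref{main}, \ref{classes} and \ref{index}}

We first prove Theorem \ref{index}(ii) for flat $W$, by linear algebra. A rigidity theorem then gives the general case.

\subsection{A finite-dimensional lemma}
Let $W$ be a pair of dimension $2r$ over $K$, with boundary $X$, and let $F$ be a flat Hermitian bundle over $K$. Put
\[\cE=C^*(W;F),\qquad\cE_0=C^*(W,X;F),\qquad\cC=\cE/\cE_0=C^*(X;F).\]
Choose a positive graded inner product on $\cE$, identify $\cC$ with $\cE_0^\perp$, and write $Q(x,y)=(Sx,y)$. Let
\[\Theta:\cE_0\oplus\cC^\od\to\cE_0\oplus\cC^\ev\]
be $d+d^*+S$ followed by orthogonal projection.

By (\ref{stokes}), the map $\partial(x,y)=(dx,Sx+d^*y)$ is a differential on $\cE_0\oplus\cE$. This complex is the mapping cone of the duality map from $\cE_0$ to the antidual $\cE^\dagger$, so it is acyclic. The operator
\[\partial+\partial^*:\cE_0^\ev\oplus\cE^\od\to\cE_0^\od\oplus\cE^\ev\]
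is exactly $\Theta$. Thus $\Theta$ is invertible, and its determinant has the phase of the torsion of the duality map.

\begin{lemma}\label{linear}
$\ph\det\big((1\oplus A)^{-1}\Theta\big)=i^{\,\dim\cE_0-\sign(W,F)}$.
\end{lemma}

\begin{proof}
The left side is independent of the inner product. This follows from \S\ref{phase}, applied to $\cC$ and to the cone, because the identifications $\cE^\dagger=\cE$ and $\cE=\cE_0\oplus\cC$ change by maps of positive determinant in each degree. It is also unchanged if $S$ is replaced by $tS$ in $\Theta$, for $t>0$, since this amounts to rescaling $\cE^\dagger$. Call the resulting operator $\Theta_t$.

Splitting the exact cohomology sequence, write
\[\cE=U\oplus U'\oplus H\oplus J\oplus N\oplus dN,\qquad\cE_0=U\oplus H\oplus dN,\]
where $U$ and $U'$ are acyclic subcomplexes, $d=0$ on $H\oplus J$, and $d$ is injective on $N$. Take the summands to be orthogonal and $d:N\to dN$ to be an isometry. Then $\cH=J\oplus N$. For $n\in N$ and $j\in J$, formula (\ref{stokes}) gives
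\[Q(dN,H\oplus dN)=0,\qquad Q(dn,j)=P(n,j),\qquad P(J,J)=0.\]

The kernel and the cokernel of $\Theta_0$ are
\[d(N^\od)\oplus H\oplus J^\od\qquad\text{and}\qquad J^\ev\oplus H\oplus d(N^\ev).\]
The map $S'$ between them induced by $S$ is the duality pairing on cohomology, so it is invertible. Hence the leading coefficient of $\det\Theta_t$ as $t\to0$ is $\det(\Theta_0+S')$. In the displayed order $S'$ is block triangular, and we may discard its off-diagonal blocks. Then $\Theta_0+S'$ becomes the direct sum of three maps.

The first is the Hermitian operator on $U\oplus H$ given by $d+d^*$ on $U$ and by the form $Q$ on $H$. Its signature is $\sign(W,F)$, so its determinant has sign $i^{\dim U+\dim H-\sign(W,F)}$.

The second is $d+d^*:U'^{\,\od}\to U'^{\,\ev}$. It cancels against the same block of $A$.

The third is $(x,y)\mapsto(\alpha y,\beta x)$, from $dN\oplus\cH^\od$ to $dN\oplus\cH^\ev$, where
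\begin{align*}
\alpha(n)&=dn\quad(n\in N^\od),&\alpha(j)&=dS_\cH j\quad(j\in J^\od),\\
\beta(dn)&=n\quad(n\in N^\ev),&\beta(dn)&=\mathrm{pr}_JS_\cH n\quad(n\in N^\od).
\end{align*}
The maps $\beta\alpha$ and $S_\cH$ differ only in the block $N^\od\to N^\ev$. Since $S_\cH J\subset N$, they have the same determinant. Put $k=\dim N=\dim\cH^\od$. Relative to $1\oplus S_\cH$ the third map has determinant $(-1)^k$, so relative to $1\oplus iS_\cH$ it has determinant $i^k$. As $\dim U+\dim H+k=\dim\cE_0$, the lemma follows.
\end{proof}

\subsection{The torsion of a boundary}
\begin{proposition}\label{boundary}
In the situation above, $\Phi(X,\xi_W;F)=i^{\,\df(W)}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{linear} to $F$ and to $F^\tr$. It remains to show that
\begin{equation}\label{local}
\ph\det(\Theta_{F^\tr}^{-1}\Theta_F)=\delta(\xi_W).
\end{equation}
For a chain equivalence $f$ which depends on the flat bundle, let $t(f)$ be the phase of its torsion for $F$ divided by that for $F^\tr$, both computed in the frames. Torsion is multiplicative under composition and over the graded pieces of a filtration \cite{M}. These rules hold up to signs depending only on the dimensions of the chain groups, so they hold exactly for $t$.

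The Hermitian form identifies $\cE^\dagger$ with $\bigoplus C_W(\sigma)\otimes F_\sigma$, by the same matrix for $F$ and $F^\tr$. Put $C=C_W/C_X$. Up to scalars depending only on the degree, the duality map is the composition
\[\bigoplus_\tau C(\tau)^*\otimes F_\tau\ \xrightarrow{\ \iota\ }\ \bigoplus_\tau C(\tau)^*\otimes\Delta^*(\tau;F)\ \xrightarrow{\ \varphi_W\ }\ \bigoplus_\sigma C_W(\sigma)\otimes F_\sigma,\]
where $\iota$ regards a flat section as a $0$-cochain.

Filter $\varphi_W$ by the dimension of the simplex at which a summand is placed. Its graded pieces are chain equivalences of the form $\varphi_W(\sigma)\otimes1_{F_\sigma}$. They have the same matrices for $F$ and $F^\tr$, so $t(\varphi_W)=1$.

Filter $\iota$ by the degree in $C$. Each basis vector of $C(\tau)$ of degree $j$ contributes a copy of $F_\tau\to\Delta^*(\tau;F)$, shifted by $j$. If the frames over $\tau$ are parallel, this copy has $t=1$. Passing to the given frames at the faces of $\tau$ multiplies $t$, for even $j$, by
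\[\prod_{\sigma<\tau}\delta([\hat\tau,\hat\sigma])^{(-1)^{\dim\sigma}}=\delta(\gamma\hat\tau),\]
and for odd $j$ by the inverse. Hence $t(\iota)=\delta(\gamma e(W,X))$, which proves (\ref{local}).
\end{proof}

Now let $X$ be any odd-dimensional cycle. The cylinder $W=X\times[0,1]$ has defect zero, and $\xi_W=-\gamma e(X)=2\xi-c(\xi)$. Replacing $X$ by $-X$ changes the sign of $S_\cH$, and so changes $\Phi$ at most by a sign. Proposition \ref{boundary} therefore gives
\begin{equation}\label{square}
\Phi(X,\xi;F)^2\,\delta(c(\xi))=\pm1.
\end{equation}

\subsection{Rigidity}
We use the theorem of Suslin and Karoubi \cite{Su,K}: {\it the map $BG^\delta\to BG$ induces an isomorphism on homology with any finite coefficients.} For the reader's convenience we recall how it follows from \cite{Su} and \cite{Sch}. For $\C$ with complex conjugation there is a fibration of spectra $K(\C)_{h\Z/2}\to GW(\C)\to L(\C)$, in both the algebraic and the topological theory, and the two $L$-terms agree \cite[\S\S7, 10]{Sch}. The two $K$-terms agree with finite coefficients \cite{Su}. Hence so do the two $GW$-spectra, whose infinite loop spaces have base components $(BG^\delta)^+$ and $BG$.

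Let $(B,K)$ be universal. Then $H_*(B,K;\Z)$ is a rational vector space, and therefore so are $h_*(B,K)$ and $\Omega^{SO}_*(B,K)$. Put
\[\Omega=\bigoplus_{j\equiv2r\ (4)}\Omega_j^{SO}(B,K).\]
By (C) and Thom's theorem, smooth manifolds generate $h_*\otimes\Q$ of any pair. Consequently $\Omega\to h_{2r}(B,K)$ is a surjection of rational vector spaces. We shall use repeatedly that a divisible group has no nontrivial homomorphism to $\Z$ or to a finite group.

\subsection{Proof of Theorem \ref{index}(i)}
Call $W$ {\it null} if it represents zero in $h_{2r}(B,K)$. For null $W$ choose $V$ as in (A), and put $I_0(W)=\df(V)$. If $V'$ is another choice, then $V\cup-V'$ lies in the kernel of $h_{2r}(K)\to h_{2r}(B)$. This kernel is a quotient of $h_{2r+1}(B,K)$, so it is divisible, and $\df$ vanishes on it. Thus $I_0$ is well defined, and it is additive.

Let $M$ denote a sum of smooth pairs of dimensions congruent to $2r$ modulo $4$. If $M$ is zero in $\Omega$, there is a smooth flat $V$ such that $M\cup-V$ bounds a smooth manifold over $B$. By gluing, (I1) and (I2), we get $I^\an(M)=\df(V)=I_0(M)$. So $I^\an-I_0$ defines a homomorphism from the kernel of $\Omega\to h_{2r}(B,K)$ to $\Z$. That kernel is divisible. Hence $I^\an(M)=I_0(M)$ for every null $M$.

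Given any $W$, choose a smooth $M$ with $W\oplus M$ null, and put
\[I(W)=I_0(W\oplus M)-I^\an(M).\]
If $M'$ is another choice, take a smooth $M''$ with $M\oplus M''$ null. The identity
\[I_0(W\oplus M)+I_0(M'\oplus M'')=I_0(W\oplus M')+I_0(M\oplus M'')\]
shows that $M'$ gives the same value. The function $I$ is additive and extends both $I_0$ and $I^\an$. Two functions as in (i) differ by a homomorphism $h_{2r}(B,K)\to\Z$, so they coincide. \qed

\subsection{Proof of Theorem \ref{index}(ii)}
Put
\[\Psi(W)=\Phi(X,\xi;F)\,i^{-I(W)}\exp(i\pi\langle c_1,Z\rangle).\]
By (\ref{hol}) this is independent of $\xi$ and $\Sigma$. It is multiplicative under sums, and (\ref{hol}) and (\ref{square}) give $\Psi(W)^4=1$. We show that $\Psi(W)=1$ for null $W$. Then $\Psi$ is a homomorphism from the divisible group $h_{2r}(B,K)$ to a group of order four, so it is trivial.

Let $W\cup-V=Y=\partial U$, with $V$ over $K$. By (\ref{euler}),
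\[e(W,X)+De(V,X)=e(Y)=-(1+D)e(U,Y).\]
Hence $e(W,X)=e(V,X)+(1+D)u$ for an integral $0$-chain $u$. Take $\xi=\xi_V$. Then $\xi-\xi_W=-\partial\gamma_2u$, so we may take $\Sigma=-\gamma_2u$, and
\[Z=\gamma_2e(V,X)+\gamma_2(D-1)u.\]
The first term lies in $K$. The second is a boundary, since each $\gamma_2(D-1)\hat\tau$ is a cycle in the simplex $\tau$. So $\langle c_1,Z\rangle=0$. Finally, Proposition \ref{boundary} gives $\Phi(X,\xi_V;F)=i^{\df(V)}=i^{I(W)}$. \qed

\subsection{Proof of Proposition \ref{rho} and Theorem \ref{main}}
A positive multiple of any cycle over $K$ is cobordant to a sum of smooth manifolds. This gives the uniqueness of $\rho$.

Let $(B,K)$ and $E$ be as in \S3, and embed them in a universal pair. For $W$ over $B$ with boundary over $K$, put
\[R(W)=4\langle\kappa,\ell(W)\rangle-I(W).\]
On closed cycles $R$ is a homomorphism $h_{m+1}(B)\to\R$. It vanishes on smooth manifolds by (I1), and therefore vanishes identically.

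Suppose that $\partial W=\partial V$ with $V$ over $K$, and let $Y=W\cup-V$. Then $W\oplus-Y$ is null, as witnessed by the same $V$. Hence $R(W)=R(W\oplus-Y)=-\df(V)$.

If $W$ and $W'$ have the same boundary $X$, take for $V$ the cylinder on $X$. This gives $R(W)+R(-W')=0=R(W')+R(-W')$. So $R(W)$ depends only on $X$, and we may define
\begin{equation}\label{rhoI}
\rho(X,F)=4\langle\kappa,\ell(W)\rangle-I(W).
\end{equation}
We have just verified (a). The odd smooth bordism groups of $B$ are torsion, so a multiple of a smooth $X$ bounds a smooth manifold over $B$. Thus (b) follows from (I3). This proves Proposition \ref{rho}. Substituting (\ref{rhoI}) into Theorem \ref{index}(ii) proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{classes}}
Take for $B$ the classifying space of the group in (i). It fibers over $BU(1)$ with fiber $BSU(n)$, so its homology is free and concentrated in even degrees. The line bundle $\mu$ extends to a square root of $\det E$. By (\ref{hol}) for this square root, $\exp(i\pi\langle c_1,Z\rangle)=\mu(c(\xi))$. Theorem \ref{main} becomes
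\begin{equation}\label{abs}
\tfrac14\big(s+\rho(X,F)\big)=\langle\kappa,\ell(W)\rangle\quad\text{in }\R/\Z.
\end{equation}

We have $2^{k-2}\ch_k=2^{k-2}s_k/k!$, where $s_k$ is the Newton polynomial in the Chern classes. The exponent of $2$ in $k!$ is at most $k-2$, unless $k$ is a power of $2$. In that case it is $k-1$, but then $s_k\equiv c_1^k\equiv0\bmod2$ on $B$. So the image of $\kappa_k$ in $H^{2k}(B;\R/\Z_{(2)})$ is zero. As $B$ has no odd cohomology, $\kappa_k$ modulo $\Z_{(2)}$ is the coboundary of a unique class on $K$. This is the Cheeger--Simons class $\hat\kappa_k$ \cite{CS}. Since $\ell(W)$ has coefficients in $\Z_{(2)}$ and $\partial\ell(W)=\ell(X)$, reducing (\ref{abs}) gives the formula in (i). It determines $s$ because $\frac14\Z/\Z$ embeds in $\R/\Z_{(2)}$.

For (ii) take $B=BSU(n)$. Its reduced topological bordism groups vanish in dimensions $3$ and $5$. So there is a manifold bordism $M$ over $B$ from $X$ to a copy of $X$ mapped to a vertex of $K$. By (A) this copy bounds a Poincar\'e pair over the vertex. The union $W$ has $\ell(W)=L(M)\cap[M]$ in $H_*(B,K;\Q)$. Now $\kappa_1=0$, $\kappa_2=-c_2$ and $\kappa_3=c_3$, so (ii) follows from (\ref{abs}). \qed

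\subsection{Proof of Corollary \ref{paths}}
Fix $t$. The space of unitary representations is a real algebraic set, so we may replace the path from $F_0$ to $F_t$ by a homotopic piecewise $C^1$ path. This does not change $a_t$. Regard it as a path of flat connections on $E|_K$, keeping $B$, $W$ and $Z$ fixed. The relative class $\ch_k$ changes by the coboundary of the transgression class of the path. On $K\times[0,t]$ the curvature is divisible by the differential of the parameter, so its square is zero. Hence the transgression vanishes for $k\ge2$, and for $k=1$ it is $a_t$ by (\ref{hol}). Therefore
\[\cs(X,\xi;F_t)-\cs(X,\xi;F_0)=\tfrac12\langle a_t,\ell(X)-c(\xi)\rangle,\]
and Theorem \ref{main} applies. \qed

\end{document}
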